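# Classification of Integrable String Equations in Terms of Chiral Invariants of $SU(n)$, $SO(n)$, $SP(n)$ Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider string equations of hydrodynamic type for the primitive invariant chiral currents of $SU(n)$, $SO(2l+1)$ and $SP(2l)$. The Hamiltonian is any power series in these currents with a non-zero cubic (respectively quartic) trace term. We find all integrable equations of this class. An integrable Hamiltonian is uniquely determined by its terms of degree at most two in the primitive currents other than the two highest. These terms are arbitrary, and the Hamiltonian converges if they do. For $SU(n)$ this leaves $\lfloor d/2\rfloor+1-\lceil d/n\rceil$ free parameters in each degree $d\ge4$, where the known hierarchy has at most one. One closed formula gives all these Hamiltonians for $SU(n)$, and for the other groups when the quartic term is generic.

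## 1 Introduction

The motion of a string on a group manifold is governed by the principal chiral model. Every invariant function of a chiral current of this model is a conserved density. Taken as a Hamiltonian, it generates a closed first-order system for the primitive invariant currents. We ask which of these systems are integrable.

Poisson brackets of hydrodynamic type are due to Dubrovin and Novikov [1]. Tsarev [2] proved that a Hamiltonian system of this type with Riemann invariants is solvable by the generalized hodograph method. Commuting local charges for the classical groups were found by Evans, Hassan, MacKay and Mountain [3]. They were extended to all simple groups by Evans [4] and to other sigma models by Lacroix, Magro and Vicedo [5]. The geometry of the space of invariants was developed by Dubrovin [6].

Gershun [7] proposed to use the primitive currents as fields and the non-primitive charges as Hamiltonians. He treated $SU(3)$, $SO(2l+1)$ and $SP(2l)$, and left open the case of $SU(n)$ with $n\ge4$ (see also [8]). Hamiltonian chains whose densities depend on a few moments were classified in [9].

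Hamiltonian systems with Riemann invariants correspond to orthogonal coordinate systems. Near a regular point of an $r$-dimensional space these depend on $r(r-1)/2$ functions of two variables, as Darboux showed [10]. Their vectorial Ribaucour transformations were constructed by Liu and Mañas [11] (see also [12]). Ganzha [13] proved that Ribaucour transformations reach every finite jet at a regular point of $\mathbb R^3$. Haantjes operators near algebraically generic points were described in [14]. These local descriptions do not apply at zero current, where all velocities collide and Weyl invariance has to be imposed.

Deformations of integrable theories by bilinears of conserved currents were introduced by Smirnov and Zamolodchikov [15] (see also [16]). The hierarchy, the transformation and the bilinears used below are therefore known. Our contribution is the classification: uniqueness, existence and convergence at the singular point, the exact number of parameters, and the proof that these ingredients produce everything.

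In Section 2 we state the result. In Section 3 we recall the known hierarchy. In Section 4 we turn integrability into a Cauchy problem. In Section 5 we construct new string equations, and in Section 6 we prove that the list is complete. Appendices A and B contain the dimension estimates for $SU(n)$ and for $SO(2l+1)$, $SP(2l)$.

## 2 String model and invariant chiral currents

Up to a constant factor, the chiral current has the bracket
$$\{U^\mu(x),U^\nu(y)\}=f^{\mu\nu}_\lambda\tilde U^\lambda\,\delta(x-y)+\delta^{\mu\nu}\partial_x\delta(x-y),$$
where $\tilde U$ is a combination of the two chiral currents. The first term drops out of brackets of invariant functions, and these brackets can be computed on a Cartan subalgebra $V$ [3, 4]. A Weyl invariant density $H(u)$, $u\in V$, generates the string equation
$$u_t=\partial_x\nabla H=Lu_x,\qquad L=H''. \tag{1}$$
The charges of two densities $f,g$ commute if and only if the form $(\nabla f,d\nabla g)$ is closed, that is, $[f'',g'']=0$.

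We treat both cases together, with the following notation.

| | $SU(n)$, $n\ge3$ | $SO(2l+1)$, $SP(2l)$, $l\ge2$ |
|---|---|---|
| $V$ | $\{u\in\mathbb C^n:\sum u_a=0\}$ | $\mathbb C^l$ |
| $y_a$ | $u_a$ | $u_a^2$ |
| $N$, rank $r$ | $n$, $n-1$ | $l$, $l$ |
| $m_0$, $\kappa$, $\epsilon$ | $2$, $1$, $1/n$ | $1$, $1/2$, any number |
| $P$ | $\frac16\sum u_a^3$ | $\frac1{12}\sum u_a^4-\frac\epsilon8\big(\sum u_a^2\big)^2$ |

Put $b(w)=\prod_a(1-y_aw)=\sum_k b_kw^k$. The primitive currents $b_{m_0},\dots,b_N$ are coordinates on the orbit space $X$, and we give $b_k$ weight $k$. Let $\mathcal R$ be the ring of formal power series in them. Let $\mathcal R_+$ consist of the series whose terms all have weight at least $m_0+2$.

Take any $H\in\mathcal R$ with a non-zero coefficient of ${\rm Tr}\,U^3$, respectively ${\rm Tr}\,U^4$. Drop the constant term and the multiple of $(u,u)$, which only gives a Galilean boost, and rescale time. Then $H\in P+\mathcal R_+$.

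Suppose $L$ has distinct eigenvalues $z_i$ with orthonormal eigenvectors $\xi_i$. Differentiating $L\xi_j=z_j\xi_j$ gives, for distinct $i,j,k$,
$$([\xi_i,\xi_j],\xi_k)=\frac{z_i-z_j}{(z_i-z_k)(z_j-z_k)}\,H'''(\xi_i,\xi_j,\xi_k).$$
By the Frobenius theorem, (1) has Riemann invariants if and only if
$$\mathcal H(H):=(L_1-L_2)(L_1-L_3)(L_2-L_3)\,H'''=0, \tag{2}$$
where $L_p$ acts on the $p$-th argument. This is the Haantjes condition, and it makes sense for formal series. We call $H$ *integrable* if (2) holds. For analytic $H$ it gives integrability in the sense of [2]. Conversely, it is forced by the existence of $r$ independent commuting symmetries [17].

Let $J\subset\mathcal R$ be the ideal generated by $b_{m_0},\dots,b_{N-2}$. It does not depend on the choice of homogeneous primitive currents. We call $H\bmod J^3$ the *Cauchy data* of $H$. They consist of $r(r-1)/2$ series in the two highest currents $b_{N-1},b_N$.

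**Theorem.**

(a) *The map $H\mapsto H\bmod J^3$ is a bijection from the integrable Hamiltonians in $P+\mathcal R_+$ onto $(P+\mathcal R_+)/J^3$. An integrable $H$ converges if and only if its Cauchy data converge.*

(b) *The number of free parameters of weight $d\ge m_0+2$ is*
$$t_d=\lfloor d/2\rfloor+1-\lceil d/n\rceil\ \text{ for }SU(n),\qquad t_d=\lfloor d/2\rfloor+1\ \text{ for }SO(2l+1),\ SP(2l).$$

(c) *For $SU(n)$, every integrable $H\in P+\mathcal R_+$ is given by formula (10) below. The same holds for $SO(2l+1)$ and $SP(2l)$ when $\epsilon$ lies outside a countable set of algebraic numbers.*

## 3 Commuting charges and reduction to primitive currents

For $H=P$, equation (1) reads
$$y_{a,t}=y_ay_{a,x}+\tfrac1n b_{2,x}$$
for $SU(n)$, and
$$y_{a,t}=(y_a+\tfrac\epsilon2b_1)y_{a,x}+\epsilon y_ab_{1,x}$$
for the other groups. In both cases
$$b_t=(w^{-1}+\epsilon\kappa b_1)\,b_x-w^{m_0-1}(b-\epsilon wb_w)\,\partial_xb_{m_0}. \tag{3}$$
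Thus the velocity matrix on $X$ is $\epsilon\kappa b_1$ plus a companion matrix of
$$\chi(z)=\sum_{k=0}^r(1-\epsilon k)\,b_kz^{r-k}.$$
At most one coefficient of $\chi$ vanishes identically, so the velocities are generically distinct. At $b=0$ the velocity matrix is the shift $\partial/\partial b_{k+1}\mapsto\partial/\partial b_k$.

The function $\rho=\epsilon\log b-\log w$ satisfies
$$\rho_t=(w^{-1}+\epsilon\kappa b_1)\rho_x+\epsilon w^{m_0}\rho_w\,\partial_xb_{m_0}.$$
Its critical points are the inverses of the roots of $\chi$. When $\epsilon\ne0$ and $\chi(0)\not\equiv0$, its critical values are $r$ Riemann invariants. Hence $\mathcal H(P)=0$, and by continuity this holds for every $\epsilon$.

Put $\nu_m=\epsilon(m-\kappa)$, and write $[w^m]$ for the coefficient of $w^m$. Multiply (3) by $b^{\nu_m-1}$ and take this coefficient. We get $\partial_t\varphi_m=\partial_xj_m$, where
$$\varphi_m=\nu_m^{-1}[w^m]\,b^{\nu_m},\qquad j_m=\nu_m^{-1}[w^{m+1}]\,b^{\nu_m}+\epsilon\kappa b_1\varphi_m. \tag{4}$$
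These expressions are polynomial in $\epsilon$. The index $m$ runs over the set $I$ of integers $m\ge m_0$. For $SU(n)$ we omit $m\equiv1\pmod n$, since then $\varphi_m=0$.

The $\varphi_m$ are the currents of [3]. The first two are non-zero multiples of $(u,u)$ and $P$. Since $dj_m=(\nabla\varphi_m,P''du)$ is closed, $\varphi_m''$ commutes with $P''$. So all $\varphi''_m$ are diagonal in the Riemann invariants of $P$.

The $SU(n)$ currents of [7] are $D^{(M)}=\frac12(u,(P'')^{M-2}u)$. Here $P''$ is the compression of ${\rm diag}(u_a)$ to $V$. Put $\lambda(z)=\prod(z-u_a)$. The Schur complement formula for the resolvent of ${\rm diag}(u_a)$ gives
$$\frac2n\sum_{M\ge2}D^{(M)}z^{1-M}=z-\frac{n\lambda(z)}{\lambda'(z)}.$$
This reduces every non-primitive $D^{(M)}$ to primitive currents. It also shows that $J$ is generated by $D^{(2)},\dots,D^{(n-2)}$.

Contrary to a statement in [7], the charges of the $D^{(M)}$ do not all commute. Indeed $D^{(4)}=-2\varphi_4+\frac1n(D^{(2)})^2$. The Hessian of $(D^{(2)})^2$ does not commute with $P''$, because a generic $u$ is not an eigenvector of $P''$.

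## 4 Cauchy problem for integrable Hamiltonians

**Lemma 1.** *There is a map $\mathcal E$ from Cauchy data to $\mathcal R$ with the following properties.*

1. *Every integrable $H\in P+\mathcal R_+$ equals $\mathcal E(H\bmod J^3)$.*
2. *$\mathcal E$ preserves convergence.*
3. *Each coefficient of weight $d$ of $\mathcal E(h)$ is a polynomial in the coefficients of $h$ of weight at most $d$. For $SO(2l+1)$ and $SP(2l)$, we count $\epsilon$ as one of these coefficients.*

*Proof.* For $r=2$ we have $J=0$ and there is nothing to prove. Let $r\ge3$. We use Solomon's theorem [18]: a polynomial differential form on $V$ that is invariant under the Weyl group is a polynomial in the $b_k$ and $db_k$.

First we describe $L$ on $X$. Write $g^{km}=(\nabla b_k,\nabla b_m)$ and $(\nabla b_k,d\nabla b_m)=\sum_p\Gamma^{km}_pdb_p$. These coefficients are polynomials in $b$, and
$$b_{k,t}=\sum_m\Big(g^{km}\partial_x+\sum_p\Gamma^{km}_pb_{p,x}\Big)\frac{\partial H}{\partial b_m}.$$
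So $L$ is polynomial in $b$ and in the first two derivatives of $H$. By comparing weights, $g^{km}(0)=0$, and $\Gamma^{km}_p(0)=0$ unless $p=k+m-m_0$.

Put $a_i=b_{N-i}$ and $\partial_i=\partial/\partial a_i$ for $0\le i\le r-1$, and put $\partial_i=0$ for $i\ge r$. Then $J=(a_2,\dots,a_{r-1})$. For $H\in P+\mathcal R_+$, the above and (3) give
$$L(0)\,\partial_i=\partial_{i+1}+\text{a combination of }\partial_{i+2},\partial_{i+3},\dots \tag{5}$$

The tensor $\mathcal H(H)$ is an invariant 3-form. Its components on $X$ are
$$E_{ijk}=\sum_\sigma{\rm sgn}\,\sigma\;\partial^3H(L^{\sigma_1}\partial_i,L^{\sigma_2}\partial_j,L^{\sigma_3}\partial_k)+f_{ijk},\qquad i<j<k.$$
Here $\sigma$ runs over the permutations of $(2,1,0)$, and $\partial^3H$ is the third derivative in the coordinates $a_i$.

The term $f_{ijk}$ is polynomial in the first two derivatives of $H$, with coefficients rational in $b$. These coefficients have no poles. Otherwise a polynomial $H$ with a suitable jet at a generic point of the polar divisor would make $E_{ijk}$ singular, against Solomon's theorem.

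Order triples of indices first by their sum and then by the sum of their squares. By the rearrangement inequality,
$$(i+\sigma_1)^2+(j+\sigma_2)^2+(k+\sigma_3)^2$$
is smallest for $\sigma=(2,1,0)$, and only then. By (5), the third-order part of $E_{ijk}$ at $b=0$ is therefore
$$\partial_{i+2}\partial_{j+1}\partial_kH+\text{derivatives with strictly larger triples}. \tag{6}$$
The leading triples $(i+2,j+1,k)$ run exactly once over all non-decreasing triples from $\{2,\dots,r-1\}$.

Fix $p$ with $2\le p\le r-1$. Take the equations $E_{ijk}=0$ whose leading triple has all indices at least $p$. They form a square linear system for the third derivatives with all indices at least $p$. By (6), its matrix at $b=0$ is triangular with unit diagonal, so we can solve it.

Let $Y$ be the vector of all derivatives of $H$ of order at most two. A third derivative with an index $i<p$ is a component of $\partial_iY$. So each component of $\partial_pY$ is a component of $Y$, a component of some $\partial_iY$ with $i<p$, or one of the derivatives just solved for. On the subspace $X_p=\{a_{p+1}=\dots=a_{r-1}=0\}$ we obtain
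$$\partial_pY=\Phi_p(a,Y,\partial_0Y,\dots,\partial_{p-1}Y). \tag{7}$$
The right side is affine in the derivatives of $Y$ and analytic at the initial point.

The Cauchy data of $H$ are equivalent to $Y$ on the plane $X_1$. Solve (7) successively for $p=2,\dots,r-1$, and let $\mathcal E(h)$ be the component of the resulting $Y$ that corresponds to $H$. Formal solutions of (7) are unique, which gives property 1. The Cauchy–Kovalevskaya theorem gives property 2.

The Taylor recursion divides only by integers and by the determinants at the origin, which equal one. So the coefficients of $\mathcal E(h)$ are polynomials in those of $h$. All equations are homogeneous under $b_k\to\tau^kb_k$, $H\to\tau^{m_0+1}H$. Under this scaling a coefficient of weight $d$ has degree $d-m_0-1\ge0$, and property 3 follows. ∎

## 5 New integrable string equations

Let $v\in V$ be an auxiliary variable. Let $F(v)$ be the matrix with columns $\nabla\varphi_m(v)$, $m\in I$, and let $s_m$ be the degree of $\nabla\varphi_m$ in $v$. The forms $(\nabla\varphi_m,d\nabla\varphi_k)$ are closed and homogeneous. Hence the matrix
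$$\Omega_{mk}=\frac{s_k}{s_m+s_k}(\nabla\varphi_m,\nabla\varphi_k)$$
satisfies
$$d\Omega=F^TdF,\qquad \Omega+\Omega^T=F^TF. \tag{8}$$

Choose a constant skew-symmetric matrix $A$ and constant vectors $\alpha,\beta$, indexed by $I$, such that
$$\sum\alpha_m\varphi_m=P+\text{higher weights},\qquad \sum\beta_m\varphi_m=\tfrac12(v,v)+\text{higher weights}. \tag{9}$$
We give the free parameters $\alpha_m$, $\beta_m$, $A_{mk}$ the weights $m$, $m+1$, $m+k+1$. Define $H(u)$ by
$$\boxed{\;u=F\,(1+A\Omega)^{-1}\beta,\qquad H=\alpha^T\Omega\,(1+A\Omega)^{-1}\beta.\;} \tag{10}$$

This is a vectorial Ribaucour transformation [11, 12], written so that it is regular at $v=0$. Every degree in $v$ involves only finitely many parameters. The map $v\mapsto u=v+\cdots$ is Weyl equivariant and invertible, and $H\in P+\mathcal R_+$. If only finitely many parameters are non-zero, $H$ is an algebraic function, analytic at $u=0$.

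Write $K=(1+A\Omega)^{-1}$, $\hat F=FK$ and $\hat\Omega=\Omega K$.

**Lemma 2.** *The Hamiltonian (10) is integrable. The charges of the densities $(\hat\Omega\beta)_m=\varphi_m+\cdots$ commute with each other and with the charge of $H$.*

*Proof.* It suffices to treat finitely many parameters. Put $O=1-FKAF^T$. By (8),
$$d\hat F=O\,dF\,K,\qquad d\hat\Omega=(1+\Omega A)^{-1}F^TdF\,K.$$
Also $KA=A(1+\Omega A)^{-1}$ and $K^T=(1-\Omega^TA)^{-1}$, so
$$K^TF^TO=K^T\big(1-(\Omega+\Omega^T)A(1+\Omega A)^{-1}\big)F^T=(1+\Omega A)^{-1}F^T.$$
Hence $\hat F$ and $\hat\Omega$ satisfy (8) as well. In particular $dH=(\hat F\alpha,du)$, that is, $\nabla H=\hat F\alpha$.

Put $S_\alpha=\sum_m(K\alpha)_m\varphi_m''(v)$, and define $S_\beta$ in the same way. Then $du=OS_\beta\,dv$ and $d\nabla H=OS_\alpha\,dv$. In the coordinates $v$, the velocity matrix of (1) is therefore $S_\beta^{-1}S_\alpha$. It is diagonal in the Riemann invariants of $P$, so $H$ is integrable. This computation does not use the normalization of $\alpha$, and the matrices $S_\beta^{-1}S_\alpha$ commute for all $\alpha$. ∎

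**Lemma 3.** *A change of the parameters of weight $d$ leaves the terms of $H$ of lower weight unchanged. It adds to the term of weight $d$ the polynomial*
$$\delta\alpha_d\,\varphi_d-\delta\beta_{d-1}\,j_{d-1}+\sum_{m<k,\ m+k=d-1}\delta A_{mk}B_{mk},\qquad B_{mk}=j_m\varphi_k-\varphi_mj_k .$$

*Proof.* The variation of $H$ at fixed $u$ is its variation at fixed $v$ minus $(\hat F\alpha,\delta u)$. We have $\delta K=-K\,\delta A\,\Omega K$ and $\hat F^T\hat F=\hat\Omega+\hat\Omega^T$. This gives
$$\delta H=\delta\alpha^T\hat\Omega\beta-\delta\beta^T\hat\Omega\alpha+(\hat\Omega\alpha)^T\delta A\,(\hat\Omega\beta).$$
By (8) and (9), the lowest terms of $(\hat\Omega\beta)_m$ and $(\hat\Omega\alpha)_m$ are $\varphi_m$ and $j_m$, whatever the parameters. Now integrate along a segment in parameter space. ∎

The $B_{mk}$ are the bilinears of [15]. The known hierarchy is the subfamily in which only $\alpha$ varies.

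As an example for any $SU(n)$, let $A_{23}=-A_{32}=\tau/2$ be the only non-zero free parameter. Put $\Delta=\frac14D^{(2)}D^{(4)}-\frac29(D^{(3)})^2$. With the right sides evaluated at $v$, formula (10) becomes
$$u=\frac{(1-2\tau P)\,v+\tau D^{(2)}\nabla P}{1-\tau P+\tau^2\Delta},\qquad H=\frac{P+\tau\Delta}{1-\tau P+\tau^2\Delta}.$$
This integrable Hamiltonian begins with $P(u)-\tau\Delta(u)$.

## 6 Complete list of integrable string equations

We first compute $t_d=\dim(\mathcal R/J^3)_d$. Let $h_2$ be the complete symmetric polynomial of degree two. Then
$$\sum_dt_dq^d=\frac{h_2(1,q^{m_0},q^{m_0+1},\dots,q^{N-2})}{(1-q^{N-1})(1-q^N)}.$$
We use the identity
$$h_2(1,q,\dots,q^{N-2})=\frac{(1-q^{N-1})(1-q^N)}{(1-q)(1-q^2)}.$$
For $SU(n)$ the argument $q$ is absent, which subtracts $q(1+q+\dots+q^{n-2})$ from the numerator. So the series equals
$$\frac1{(1-q)(1-q^2)}-\frac q{(1-q)(1-q^n)}\qquad\text{or}\qquad\frac1{(1-q)(1-q^2)} \tag{11}$$
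in the two cases. Its coefficients are the numbers in part (b).

For $d\ge m_0+2$, let $\mathcal B_d$ be the span of the polynomials $\varphi_d$, $j_{d-1}$, $B_{mk}$ of weight $d$, with indices in $I$.

**Lemma 4.** *We have $\dim\mathcal B_d\ge t_d$ for $SU(n)$. The same holds for $SO(2l+1)$ and $SP(2l)$, except for finitely many algebraic values of $\epsilon$ for each $d$.*

The proof is given in the appendices.

*Proof of the Theorem.* Suppose first that the inequality of Lemma 4 holds for all $d$. Let $Q\in\mathcal B_d\cap J^3$. By Lemmas 2 and 3 there is an integrable $H=P+Q+\text{higher weights}$. Its Cauchy data agree with those of $P$ up to weight $d$, so $Q=0$ by Lemma 1.

Thus $\mathcal B_d\to(\mathcal R/J^3)_d$ is injective, and by Lemma 4 it is bijective. By Lemma 3 we can choose the parameters in (10), weight by weight, to obtain any prescribed Cauchy data. By Lemma 1 the resulting Hamiltonian is the only integrable one with these data, and it converges when they do. This proves (a), (b) and (c).

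It remains to prove existence in (a) for the exceptional $\epsilon$. Fix $h_+\in\mathcal R_+/J^3$. The coefficients of $H=\mathcal E(P+h_+)$ are polynomials in $\epsilon$. For all non-exceptional $\epsilon$ we have
$$H\in P+\mathcal R_+,\qquad H\equiv P+h_+\bmod J^3,\qquad \mathcal H(H)=0.$$
These are polynomial identities in $\epsilon$, so they hold for every $\epsilon$. ∎

For $SU(3)$ we have $J=0$, and every Hamiltonian is integrable. For $SU(4)$ the integrable Hamiltonians are
$$H=f_0+f_1D^{(2)}+f_2\,(D^{(2)})^2+\cdots .$$
Here $f_0,f_1,f_2$ are series in $D^{(3)},D^{(4)}$, restricted only by the form of the leading term. They determine all higher powers of $D^{(2)}$. For instance,
$$32\varphi_6=8b_2b_4+4b_3^2-b_2^3,\qquad 4B_{23}=-4b_2b_4+4b_3^2+b_2^3.$$
Hence $P+c_1b_2b_4+c_2b_3^2+c_3b_2^3$ can be completed by higher terms to an integrable Hamiltonian if and only if $12c_3=c_2-2c_1$.

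For $SO(2l)$, $l\ge5$, there is also the Pfaffian $u_1\cdots u_l$. Hamiltonians that are even in it are covered by the Theorem for $SP(2l)$. For $\epsilon=0$, and for $\epsilon$ outside a countable set of algebraic numbers, every integrable $H=P+\cdots$ is even.

Indeed, the lowest odd term $Q$ of $H$ solves the linearization of (2) at $P$. At $\epsilon=0$ both $P''$ and $P'''$ are diagonal, so this linearization implies $\partial^3Q/\partial u_1\partial u_2\partial u_3=0$. Every monomial of $Q$ contains all the variables, so $Q=0$. In each degree the linearized operator is polynomial in $\epsilon$ with rational coefficients. It therefore stays injective on odd invariants for all but finitely many algebraic $\epsilon$.

Two limits of the result should be noted. Hamiltonians whose cubic or quartic trace term vanishes are not classified here. For exceptional $\epsilon$, the Hamiltonians are obtained from the Cauchy problem and are coefficientwise limits of those in (10); we do not claim that (10) itself gives them all.

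## Appendix A

We prove Lemma 4 for $SU(n)$ by bounding the linear relations among the bilinears.

Let $\mathcal C$ be the space with basis $C_m=(\varphi_m,j_m)$, $m\in I$, together with the trivial conservation laws $C_0=(1,0)$ and $C_{-1}=(0,1)$. Give $C_m\wedge C_k$ weight $m+k+1$, and define
$$\pi(C_m\wedge C_k)=j_m\varphi_k-\varphi_mj_k.$$
For $d\ge4$, the image of $\pi$ in weight $d$ is $\mathcal B_d$.

Put $f(q)=\frac1{1-q}-\frac{q^2}{1-q^n}$. The indices of the $C_m$ have generating series $q^{-1}f(q)$. By (11),
$$\sum_d\dim(\Lambda^2\mathcal C)_d\,q^d=\frac{f(q)^2-f(q^2)}{2q}=\sum_dt_dq^d+\frac{q^3}{(1-q^n)(1-q^{2n})}. \tag{12}$$

The operator $e=\partial/\partial b_n$ acts on $\mathcal C$. By (4), $eC_m$ is a non-zero multiple of $C_{m-n}$ if $m-n\ge-1$, and is zero otherwise. It acts on $\Lambda^2\mathcal C$ as a derivation and commutes with $\pi$. For $Z=\ker\pi$ we therefore have
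$$\dim Z_d\le\dim Z_{d-n}+\dim(Z\cap\ker e)_d.$$
By (12), Lemma 4 follows from the next statement.

**Claim.** *The space $(Z\cap\ker e)_d$ has dimension at most one if $d\in\{3,\,3+2n,\,3+4n,\dots\}$, and is zero otherwise.*

For $d=3$ this is clear, since $(\Lambda^2\mathcal C)_3$ is two-dimensional and $\pi$ is non-zero on it. Let $d\ne3$. Let $A=\sum A_{mk}C_m\otimes C_k$ be skew, of weight $d$, with
$$eA=0,\qquad Q:=\sum A_{mk}\,j_m\varphi_k=0.$$

We work at a generic point, using the standard formulas for canonical coordinates [6]. Let $z_i$ be the roots of $\lambda'=n\chi$. The Riemann invariants are $R^i=\lambda(z_i)$. Put $D_i=\partial/\partial R^i$ and $\eta_i=\lambda''(z_i)^{-1/2}$. Then $e=\sum D_i$ and $ez_i=e\eta_i=0$.

Interpolation gives $D_p\lambda(z)=\eta_p^2\lambda'(z)/(z-z_p)$. Consequently, for $p\ne i$,
$$D_pz_i=(z_p-z_i)\Gamma_{ip},\qquad D_p\log\eta_i=\Gamma_{ip},\qquad \Gamma_{ip}:=\frac{\eta_p^2}{(z_i-z_p)^2}.$$
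Every conservation law $(\varphi,j)$ satisfies $D_ij=z_iD_i\varphi$. Cross-differentiation gives
$$D_iD_p\varphi=\Gamma_{ip}D_i\varphi+\Gamma_{pi}D_p\varphi. \tag{13}$$

*Step 1.* Put
$$\theta_i=\sum A_{mk}(D_i\varphi_m)\varphi_k,\qquad \omega_{ip}=\sum A_{mk}\,D_i\varphi_m\,D_p\varphi_k.$$
The equation $D_iQ=0$ reads $\sum A_{mk}\,j_mD_i\varphi_k=-z_i\theta_i$. Applying $D_p$ with $p\neq i$ and using (13), we get
$$\omega_{ip}=\Gamma_{ip}\theta_i-\Gamma_{pi}\theta_p.$$
Again by (13),
$$D_p\theta_i=\Gamma_{ip}\theta_i+\Gamma_{pi}\theta_p+\omega_{ip}=2\Gamma_{ip}\theta_i.$$
So $\theta_i/\eta_i^2$ depends only on $R^i$. It is killed by $e$, because $eA=0$, and so it is constant. Its weight is $d-3\ne0$. Therefore $\theta_i=0$ and $\omega=0$.

*Step 2.* Let $\psi^m$ be the column with entries $D_i\varphi_m/\eta_i$. Let $\Pi_p$ be the $p$-th diagonal matrix unit. Let $\gamma$ be the symmetric matrix with zero diagonal and entries $\eta_i\eta_p/(z_i-z_p)^2$. Equation (13) and $e=\sum D_i$ give
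$$D_p\psi^m=\Pi_p\,e\psi^m+[\gamma,\Pi_p]\,\psi^m.$$
For $s\ge0$ put $\Theta_s=\sum A_{mk}(e^s\psi^m)(\psi^k)^T$. Since $eA=0$, the operator $e$ can be moved from one factor to the other with a change of sign. This yields
$$D_p\Theta_s=[\Pi_p,\Theta_{s+1}]+[[\gamma,\Pi_p],\Theta_s],\qquad\Theta_s^T=(-1)^{s+1}\Theta_s. \tag{14}$$

By Step 1, $\Theta_0=0$. Suppose some $\Theta_s$ is non-zero, and take the least such $s$. Equation (14) for $s-1$ shows that $\Theta_s$ is diagonal, so $s$ is odd. The diagonal part of (14) for $s$ then shows that $\Theta_s$ is constant. Its weight is $d-3-(s+1)n$, so $d=3+(s+1)n$.

The diagonal entries of $\Theta_s$ are the values at $z=z_i$ of one rational function of $z$ and $b$. The polynomial $\lambda'$ is irreducible over $\mathbb C(b)$, because it equals $b_{n-1}$ plus terms free of $b_{n-1}$. So these constant entries are all equal.

We conclude that all $\Theta_s$ vanish if $d$ is not of the form in the Claim. If $d$ is of that form, they all vanish as soon as one linear functional of $A$ does, namely $(\Theta_s)_{11}$ with $s=(d-3)/n-1$.

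*Step 3.* It remains to show that $A=0$ if all $\Theta_s$ vanish. In that case
$$\sum A_{mk}\,d(e^s\varphi_m)\otimes d(e^{s'}\varphi_k)=0\qquad\text{for all }s,s'\ge0.$$
This is a polynomial identity, and we evaluate it at $b=0$. There $d(e^s\varphi_m)$ is a non-zero multiple of $db_{m-sn}$ if $2\le m-sn\le n$, and is zero otherwise. Each $m\in I$ has exactly one such $s$. Hence $A_{mk}=0$ for $m,k\in I$.

So $A$ is a combination of $C_0\wedge C_{d-1}$ and $C_{-1}\wedge C_d$. The equation $\theta_i=0$ removes the first term, and $Q=0$ then removes the second. ∎

## Appendix B

We prove Lemma 4 for $SO(2l+1)$ and $SP(2l)$. Let $d\ge3$, and write $\log b=\sum\ell_kw^k$, so that $\ell_k=-\frac1k\sum y_a^k$.

The $\lfloor d/2\rfloor+1$ polynomials $\ell_d$ and $\ell_i\ell_{d-i}$, $1\le i\le d/2$, are linearly independent. This is already true in two variables, where
$$(y_1^i+y_2^i)(y_1^{d-i}+y_2^{d-i})=y_1^d+y_2^d+(y_1^iy_2^{d-i}+y_1^{d-i}y_2^i).$$

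Expanding (4) in $\epsilon$ gives
$$\varphi_m=\ell_m+\frac{\nu_m}2\sum_{i=1}^{m-1}\ell_i\ell_{m-i}+O(\epsilon^2),$$
$$j_m=\ell_{m+1}+\frac{\nu_m}2\sum_{i=1}^m\ell_i\ell_{m+1-i}+\frac\epsilon2\ell_1\ell_m+O(\epsilon^2).$$
Consider the $t_d$ polynomials $\varphi_d$, $\epsilon^{-1}(\varphi_d-j_{d-1})$ and $B_{m,d-1-m}$ with $1\le m\le\lfloor d/2\rfloor-1$. They are polynomial in $\epsilon$ with rational coefficients. At $\epsilon=0$ they become
$$\ell_d,\qquad\frac12\sum_{i=1}^{d-1}\ell_i\ell_{d-i}-\frac12\ell_1\ell_{d-1},\qquad\ell_{m+1}\ell_{d-1-m}-\ell_m\ell_{d-m}.$$

The last group spans the combinations of the $\ell_i\ell_{d-i}$ whose coefficients sum to zero. The coefficients of the second polynomial sum to $(d-2)/2\ne0$. So these $t_d$ polynomials are independent at $\epsilon=0$, and hence for all but finitely many algebraic $\epsilon$. For $\epsilon\ne0$ they lie in $\mathcal B_d$. ∎
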